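\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}
\newcommand{\dm}{\delta\mu}
\newcommand{\bn}{{\bf n}}
\newcommand{\bq}{{\bf q}}

\begin{document}

\title{Cubic color superconducting crystals and the rapid cooling
of compact stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
I study direct Urca emission from CubeX and 2Cube45z, the favored
crystalline phases of three flavor quark matter. At mean field level
and to leading order in the high density expansion, I prove lower
bounds proportional to $T^6$ without expanding in the gap. For CubeX
the bound holds at every gap. For 2Cube45z it holds on average over
any interval of gaps above $0.087\,\dm$, where $2\dm$ is the
splitting of the Fermi surfaces. For small gaps I compute the
emissivity, and find that both crystals radiate more than unpaired
quark matter.
\end{abstract}

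\maketitle

Cold and dense quark matter is expected to be a color
superconductor~\cite{review}, and the interior of a compact star is
the only known place where it could exist. Pairing changes the low
energy excitations, and with them the neutrino emission that controls
the temperature of a young star. A phase in which the direct Urca
reactions $d\to u\,e\,\bar\nu$ and $u\,e\to d\,\nu$ are open has
emissivity $\varepsilon_\nu\sim T^6$, to be compared with $T^8$ in
ordinary nuclear matter. It is therefore important to know which
paired phases leave these reactions open.

At the highest densities the ground state is color-flavor
locked~\cite{CFL}. At lower densities the strange quark mass $M_s$
and neutrality split the Fermi momenta,
$p_d-p_u=p_u-p_s=2\dm$ with $\dm\simeq M_s^2/8\mu$, and pairs with
nonzero total momentum can be preferred. This is the crystalline, or
LOFF, phase~\cite{LOFF}. With three flavors~\cite{three,RS} the
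$d$--$s$ gap $\Delta_1$ is neglected, and the $u$--$s$ and $u$--$d$
gaps are
\begin{equation}
\Delta_I({\bf r})=\Delta\sum_{\bq\in{\cal Q}_I}e^{2i\bq\cdot{\bf r}},
\qquad I=2,3,\qquad |\bq|=q=\eta\,\dm,\quad \eta=1.1997 .
\end{equation}
The Ginzburg-Landau analysis of Ref.~\cite{RS} selects two
structures, with $N=4$ and $N=8$ waves in each set. Writing
$\kappa=2q/\sqrt3$, they are
\begin{align}
\text{CubeX:}&\quad \Delta_2=4\Delta\cos(\sqrt2\kappa x)\cos\kappa z,
\label{cubex}\\
\text{2Cube45z:}&\quad
\Delta_2=8\Delta\cos\kappa x\cos\kappa y\cos\kappa z .\label{cube}
\end{align}
The function $\Delta_3$ is obtained by rotating $\Delta_2$ about the
$z$ axis, by $90^\circ$ and $45^\circ$ respectively. The predicted
gaps are large, $\Delta/\dm\approx1/2$~\cite{MRS}.

The emissivity was computed for $N=1$ in Ref.~\cite{Anglani}, with
the result $\varepsilon_\nu\sim T^6$. Ref.~\cite{Ruggieri} argued
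that better ans\"atze should also give rapid cooling, since they
should be gapless. For the two favored crystals the problem was posed
in Refs.~\cite{RS,MRS}, where a rate somewhat below that of unpaired
matter was anticipated. To my knowledge it has remained open. Later
accounts still rely on the one wave result~\cite{RMP}, and cooling
simulations use phenomenological models of the gapless
phase~\cite{Sedrakian}. Cubic two flavor crystals have been treated
numerically beyond the Ginzburg-Landau expansion, but for the free
energy~\cite{beyond}.

In the following I use the mean field high density effective theory
of Refs.~\cite{RS,Anglani}, in which $\mu\to\infty$ is taken before
$T\to0$. I set $\mu_e=2\dm+\zeta$, where $\zeta\geq0$ represents the
Fermi liquid correction that opens the Urca phase space in unpaired
matter. The unpaired emissivity is then
\begin{equation}
\varepsilon_0=3\zeta\,K\,T^6,\qquad
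K=\frac{457\pi}{2520}\,G_F^2\cos^2\theta_c\,\mu^2 .
\end{equation}
The choice $\zeta=4\alpha_s\mu_e/3\pi$ reproduces Iwamoto's
formula~\cite{Iwa}, while the LOFF calculation of Ref.~\cite{Anglani}
corresponds to $\zeta=0$. I omit the Cabibbo suppressed decays of $s$
quarks, which can only add to the rate. The results are the
following.

\smallskip\noindent
(A) {\em In CubeX, for every $\Delta>0$ and $\zeta\geq0$,}
\begin{equation}
\liminf_{T\to0}\ \varepsilon_\nu/T^6>0 .\label{A}
\end{equation}
(B) {\em In 2Cube45z, for every $\zeta\geq0$ and every
$\Delta_b>\Delta_a\geq\kappa/16\simeq0.087\,\dm$,}
\begin{equation}
\liminf_{T\to0}\ \frac1{T^6}\int_{\Delta_a}^{\Delta_b}
\varepsilon_\nu\,d\Delta>0 .\label{B}
\end{equation}
(C) {\em For $\Delta\ll\zeta,\dm$ and $T\ll\Delta^2/\dm$,}
\begin{equation}
\frac{\varepsilon_\nu}{\varepsilon_0}=1+\frac{N\Delta}{3q}
\ln\frac{C_N\,\dm}{\Delta}+o(\Delta),\qquad
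C_4\simeq0.51,\quad C_8\simeq0.72 .\label{C}
\end{equation}
{\em For $\zeta=0$ the small gap limit is instead}
\begin{equation}
\varepsilon_\nu=4NK\,\frac{\Delta^2}{q}
\left[\ln\frac{\dm}{\Delta}+O(1)\right]T^6 .\label{C0}
\end{equation}
Statements (A) and (B) are proved with no expansion in $\Delta$.
Statement (C) is derived in degenerate perturbation theory.

\medskip
I begin with a formula for the emissivity of a crystal. At leading
order in $1/\mu$ a quark with momentum near $\mu\bn$, and the holes
that mix with it, propagate along straight lines
${\bf r}={\bf r}_0+s\bn$~\cite{Andreev}. The quarks $d_b$ and $s_g$
are unpaired. With $P=-i\,d/ds$, the sectors $(u_b,s_r)$ and
$(u_r,d_g,s_b)$ are governed by
\begin{equation}
H=\begin{pmatrix}P-\dm&\Delta_2\\ \Delta_2&-P-\dm\end{pmatrix},\qquad
H''=\begin{pmatrix}P+\dm&-\Delta_3&-\Delta_2\\
-\Delta_3&-P+\dm&0\\ -\Delta_2&0&-P-3\dm\end{pmatrix}.\label{H}
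\end{equation}
The sector $(d_r,u_g)$ is governed by $H'$, which is $H$ with
$\Delta_2\to\Delta_3$. In each sector the first component is a
particle and the others are holes, and $P$ is measured from the mean
Fermi momentum of the first two. For a quark of flavor $i$ and color
$\alpha$, let $A_{i\alpha}(s,s')$ be the particle entry of
$2\pi\langle s|\delta(\omega-{\cal H})|s'\rangle$, where ${\cal H}$
is its Hamiltonian and all momenta are now referred to a common
origin.

The rate is the lepton tensor contracted with the current correlator,
averaged over ${\bf r}_0$. Both weak vertices lie on the same line,
and the neutrino momentum is $O(T)$. The correlator therefore depends
on the lepton directions only through $k={\bf p}_e\cdot\bn$. Averaged
over the neutrino direction, the symmetric part of the lepton tensor
is proportional to
\[
L^{\mu\nu}=p_e^\mu\delta^\nu_0+\delta^\mu_0p_e^\nu-g^{\mu\nu}\mu_e .
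\]
The antisymmetric part drops out because the spatial currents are
parallel to $\bn$. Normal propagators join two vertices $v=(1,\bn)$,
whereas anomalous propagators join $v$ to $\tilde v=(1,-\bn)$. Since
\[
L^{\mu\nu}v_\mu v_\nu=2(\mu_e-k),\qquad
L^{\mu\nu}v_\mu\tilde v_\nu=0,
\]
the anomalous term vanishes and the colors add incoherently. The
integral over electron directions is an integral over $k$, so that
\begin{gather}
\varepsilon_\nu=KT^6\sum_\alpha W_\alpha,\qquad
W_\alpha=\int\frac{d\Omega_\bn}{4\pi}\int dk\,w(k)\,S_\alpha(k,\bn),
\label{master}\\
S_\alpha(k,\bn)=\int\frac{ds}{2\pi}\,e^{-iks}
\big\langle A_{d\alpha}(s,0)\,A_{u\alpha}(0,s)\big\rangle .\nonumber
\end{gather}
Here $w(k)=\mu_e-k$ for $|k|<\mu_e$, and $w=0$ otherwise. The
brackets denote the average over ${\bf r}_0$ and over the two quark
energies, the latter with the usual Urca thermal weight normalized to
one. The prefactor is fixed by unpaired matter, where
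$S_\alpha=\delta(k-2\dm)$ and $W_\alpha=\zeta$. Each $S_\alpha$ is
nonnegative, being the Fourier transform of a product of positive
kernels.

To prove (A) and (B) it is thus enough to keep the blue quarks. Let
$\tau$ be the trace per unit length averaged over ${\bf r}_0$, and
$\Pi$ the projector on the $u_b$ component. Because $d_b$ is free,
\begin{equation}
W_b=2\pi\int\frac{d\Omega_\bn}{4\pi}\,
\tau\!\left[w(3\dm-P)\,\Pi\,\frac1T\,\phi(H/T)\right].\label{blue}
\end{equation}
The function $\phi$ is the thermal weight integrated over all
energies but that of the $u$ quark. It is continuous and strictly
positive. Two things must be shown: that the low energy states of $H$
have weight at momenta where $w>0$, and that there are enough such
states.

\medskip
The first property is due to Bragg scattering. (A modulated
condensate also supplies the momentum for $\beta$ decay in the
inhomogeneous chiral phase~\cite{Tatsumi}.) Along a line, $\Delta_2$
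is a sum of waves of modulus $\Delta$ and wave numbers
$2\bq\cdot\bn$, which come in opposite pairs. Let $M$ be the largest
wave number. I call $\bn$ {\em admissible} if $M<2\dm$ and the other
$N-1$ wave numbers are at most $M-d$, for some $0<d\leq M$. Let
$\chi$ project on $|P-3\dm|\leq M$. I claim that for admissible $\bn$
and every $\psi=(f,g)$ in the domain of $H$,
\begin{equation}
\|\psi\|\leq D\,R,\qquad R\equiv\|\chi f\|+\|H\psi\| .\label{obs}
\end{equation}
The constant $D$ is independent of ${\bf r}_0$, and is uniform on
compact sets of admissible $\bn$ and of $\Delta>0$. Below,
$\lesssim$ means an inequality up to such a constant, and $\Theta_p$
projects on $P>p$.

Consider first the high momenta. Put $H\psi=(r_1,r_2)$,
$F=\Theta_{3\dm+M}f$ and $G=\Theta_{3\dm}\,g$. Multiplication by
$\Delta_2$ changes a momentum by at most $M$, so
\[
(F,\Delta_2g)=(F,\Delta_2G),\qquad
(G,\Delta_2f)=(G,\Delta_2F)+(G,\Delta_2\chi f).
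\]
Take the scalar product of the first row of $H\psi$ with $F$ and of
the second with $G$, and subtract. In the real part the mixed terms
cancel:
\[
(F,(P-\dm)F)+(G,(P+\dm)G)
={\rm Re}\big[(F,r_1)-(G,r_2)+(G,\Delta_2\chi f)\big].
\]
The left side is at least $2\dm(\|F\|^2+\|G\|^2)$. Hence
$\|F\|,\|G\|\lesssim R$, and so $\|\Theta_{3\dm}\psi\|\lesssim R$.

Next suppose that $\|\Theta_p\psi\|\lesssim R$. Project the identity
\[
\Delta_2\,\sigma_1\psi=H\psi+(\dm-\sigma_3P)\psi
\]
on the momenta in $(p+M-d,\,p+M]$. This bounded interval lies above
$p$, so the right side is $\lesssim R$. On the left, every wave
except the highest involves only momenta of $\psi$ above $p$. The
highest wave gives $\Delta$ times the part of $\psi$ in $(p-d,p]$.
Therefore $\|\Theta_{p-d}\psi\|\lesssim R$. A finite number of steps
gives $\|\Theta_{-p_*}\psi\|\lesssim R$, with $p_*=2(\dm+N\Delta)$.
The remaining part obeys
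\[
\|(1-\Theta_{-p_*})\psi\|\leq\frac{\|P\psi\|}{p_*}
\leq\frac{\|H\psi\|}{p_*}+\frac{\|\psi\|}2 ,
\]
and Eq.~(\ref{obs}) follows.

Now let $E_T$ be the spectral projector of $H$ on $[-T,T]$. On its
range $\|H\psi\|\leq T\|\psi\|$, so Eq.~(\ref{obs}) gives
$E_T\chi\Pi E_T\geq E_T/4D^2$ for $T<1/2D$. Moreover
$w(3\dm-P)\geq(2\dm-M)\chi$ and
$\phi(H/T)\geq E_T\min_{[-1,1]}\phi$. For any compact set $U$ of
admissible directions, Eq.~(\ref{blue}) then implies
\begin{equation}
W_b\geq\frac cT\int_Ud\Omega_\bn\,\tau[E_T],\label{reduce}
\end{equation}
with $c>0$ independent of $T$ and $\zeta$, and locally uniform in
$\Delta$.

\medskip
I turn to the number of states. The equation $H\psi=\omega\psi$ is
solved by $\psi=a(s)(e^{i\theta},e^{-i\theta})$, with $a$ real and
\begin{equation}
\frac{d\theta}{ds}=\dm+\omega-\Delta_2\cos2\theta .\label{phase}
\end{equation}
Let $m(s)$ be the average of $\theta(s)$ over ${\bf r}_0$, with
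$\theta(0)=0$. Solutions of Eq.~(\ref{phase}) cannot cross, and
$\theta+\pi$ is a solution whenever $\theta$ is. It follows that
$|m(s+s')-m(s)-m(s')|\leq\pi$. The rotation number
$\rho(\omega)=\lim m(s)/s$ therefore exists and satisfies
$|\rho-m(s)/s|\leq\pi/s$. In particular it is jointly continuous in
$\omega$, $\bn$ and $\Delta$. On a long segment one more eigenvalue
is passed each time the final phase increases by $\pi$. This gives
the standard relation between rotation number and integrated density
of states~\cite{JM},
\begin{equation}
\pi\,\tau[E_T]=\rho(T)-\rho(-T).\label{count}
\end{equation}

At fixed $\bn$ the energy $\omega=0$ may lie in a gap. I bound an
average over a parameter instead, an idea used for disordered systems
by Wegner~\cite{Wegner}. Take a family
$\theta'=V_t(s,\theta)+\omega$ of the above type, with
$|\partial_tV_t|\leq B$. Comparison of solutions gives
$\rho_t(-T)\leq\rho_{t\pm T/B}(0)\leq\rho_t(T)$. Consequently
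\begin{align}
\int_{t_a}^{t_b}[\rho_t(T)-\rho_t(-T)]\,dt
&\geq\left|\int_{t_a}^{t_b}
[\rho_{t+T/B}(0)-\rho_{t-T/B}(0)]\,dt\right|\nonumber\\
&=\frac{2T}{B}\Big(|\rho_{t_b}(0)-\rho_{t_a}(0)|+o(1)\Big).
\label{flow}
\end{align}
By continuity the remainder is uniform when the other parameters vary
in a compact set. It remains to find a parameter along which
$\rho(0)$ changes.

For CubeX the direction itself provides one, because
Eq.~(\ref{cubex}) does not depend on $y$. Take
\[
\bn=\Big(\frac{\cos\varphi}t,\ \sqrt{1-t^{-2}},\
\frac{\sin\varphi}t\Big),\qquad t\geq2,\quad
\frac\pi6\leq\varphi\leq\frac\pi3 .
\]
These directions are admissible, with $M\leq2q/t$ and
$d=2\kappa\min(\sqrt2n_x,n_z)$. As a function of $u=s/t$ the gap is
independent of $t$, and
\[
\frac{d\theta}{du}=t\,(\dm-\Delta_2\cos2\theta)+\omega',\qquad
\omega'=t\omega .
\]
The rotation number $\tilde\rho_t(\omega')$ of this equation obeys
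Eq.~(\ref{flow}) with $B=\dm+4\Delta$. It is nondecreasing in
$\omega'$, so
$\rho(T)-\rho(-T)\geq[\tilde\rho_t(T)-\tilde\rho_t(-T)]/t$.

Set $\omega'=0$. Around each zero of $\cos\kappa z$ there is an
interval where $|\Delta_2|\leq\dm/2$, and hence
$d\theta/du\geq t\dm/2$. These intervals fill a fraction
$\gamma=\min(1,\dm/4\pi\Delta)$ of the line, and there are at most
$\kappa/\pi$ of them per unit $u$. Between two of them $\theta$ loses
at most $\pi/2$, since it can cross a zero of $\cos2\theta$ only
upward. Thus
\begin{equation}
\tfrac12(\gamma\,t\,\dm-\kappa)\leq\tilde\rho_t(0)\leq tB .
\end{equation}
One can therefore fix $t_b$ such that
$\tilde\rho_{t_b}(0)-\tilde\rho_2(0)\geq\dm$ for all the above
$\varphi$. On $2\leq t\leq t_b$ the measure
$d\Omega_\bn=dt\,d\varphi/(t^2\sqrt{t^2-1})$ is bounded below by a
multiple of $dt\,d\varphi$. Eqs.~(\ref{reduce}), (\ref{count}) and
(\ref{flow}) now prove (A). If $t$ starts from a sufficiently large
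value, the same proof works for any $q$ and any positive splittings
of the Fermi momenta. Statement (A) is thus insensitive to the
corrections that neutrality makes to these quantities at large
$\Delta$.

For 2Cube45z I use $t=\Delta$, for which $B=8$. Consider first
$\bn=\hat{\bf z}$ and $\omega=0$. In the variables
$X=\kappa z\pm\pi/2$ and $\Psi=2\theta+\pi/2$, Eq.~(\ref{phase})
reads
\begin{equation}
\frac{d\Psi}{dX}=b-\ell\sin X\sin\Psi,\qquad
\ell=L\,|\cos\kappa x\cos\kappa y| ,\label{axis}
\end{equation}
where $L=16\Delta/\kappa$, and $b=\sqrt3/\eta$ lies between $1$ and
$3/2$. Let $r(\ell)=\lim\Psi/X$. This function is continuous, and
$r(0)=b>1$. The function $X-\pi$ is a subsolution of
Eq.~(\ref{axis}), so $r\geq1$ for all $\ell\geq0$. The function
$\Psi_+=X+\frac14\sin2X$ satisfies $X\leq\Psi_+\leq\pi/2$ on
$[0,\pi/2]$, and by symmetry $\sin X\sin\Psi_+\geq\sin^2X$
everywhere. For $\ell\geq1$,
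\[
\frac{d\Psi_+}{dX}=\frac32-\sin^2X>b-\ell\sin X\sin\Psi_+ .
\]
So $\Psi_+$ is a supersolution, and $r(\ell)=1$ for $\ell\geq1$.

Over the unit cell, the variable $j=|\cos\kappa x\cos\kappa y|$ has
probability density $J(j)/j$, where
\[
J(j)=\frac4{\pi^2}\int_j^1\frac{j\,du}{\sqrt{(1-u^2)(u^2-j^2)}}
=\frac4{\pi^2}\int_0^{\pi/2}
\frac{d\vartheta}{\sqrt{j^{-2}\cos^2\vartheta+\sin^2\vartheta}}
\]
is strictly increasing. For $L\geq1$, that is for
$\Delta\geq\kappa/16$, the averaged rotation number is
\begin{equation}
\rho(0)=\frac\kappa2\left[1+\int_0^1\frac{d\ell}{\ell}\,
\big(r(\ell)-1\big)\,J(\ell/L)\right].
\end{equation}
It decreases strictly with $L$, and so takes different values at
$\Delta_a$ and $\Delta_b$. By continuity the difference stays away
from zero in a neighborhood of $\hat{\bf z}$. There
$M=\kappa(|n_x|+|n_y|+|n_z|)$ is close to $\kappa<2\dm$, and
$d=2\kappa\min(|n_x|,|n_y|)$. The neighborhood therefore contains a
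compact admissible set of positive area. Eqs.~(\ref{reduce}),
(\ref{count}) and (\ref{flow}) prove (B).

\medskip
I now evaluate Eq.~(\ref{master}) for small $\Delta$. A wave $\bq$
mixes a quark with a hole at detuning $\lambda=\pm\dm-\bq\cdot\bn$,
where the upper sign applies if the quark has the larger Fermi
momentum of the two. The mixing is strong only near the pairing ring
$\lambda=0$. Let $\xi$ be the quark momentum measured from its own
Fermi surface. The zero energy states of the two level problem
satisfy $\xi(\xi+2\lambda)+\Delta^2=0$. They exist for
$|\lambda|>\Delta$, and enter the spectral function with momenta and
weights
\begin{equation}
\xi_\pm=-\lambda\pm\sqrt{\lambda^2-\Delta^2},\qquad
Z_\pm=\frac{\Delta^2}{2|\xi_\pm|\sqrt{\lambda^2-\Delta^2}} .
\end{equation}
Two sums will be needed,
\begin{equation}
\nu(\lambda)\equiv\sum_\pm Z_\pm=\frac{|\lambda|}{\sqrt{\lambda^2-\Delta^2}},
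\qquad
\sum_\pm Z_\pm|\xi_\pm|=\frac{\Delta^2}{\sqrt{\lambda^2-\Delta^2}},
\label{sums}
\end{equation}
with $\nu=0$ for $|\lambda|<\Delta$. Where it is nonzero the kernel
is $w=\zeta+\xi_u-\xi_d$. The angular measure is
$(d\lambda/2q)(d\varphi/2\pi)$, with $\varphi$ the angle along the
ring.

For a single plane wave these formulas are exact in the blue channel.
At $\zeta=0$ they give
$W_b=(\Delta^2/2q)\,{\rm arccosh}[(q-\dm)/\Delta]$ if $\Delta<q-\dm$,
and $W_b=0$ otherwise. A channel can thus be closed although both of
its quarks are gapless, which is why Eq.~(\ref{obs}) was necessary.
In particular the blue channel is closed at $\dm=17.5$~MeV and
$\Delta\simeq6$~MeV, where Ref.~\cite{Anglani} found it dominant. I
attribute the difference to Eqs.~(25) and (28) of the arXiv version
of that paper, in which the momentum shift $\bq$ does not cancel at
$\Delta=0$.

Return to the crystals, with $\Delta\ll\zeta$. By Eq.~(\ref{sums}),
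replacing $w$ with $\zeta$ makes an error $O(\Delta^2\ln\Delta)$.
Nonresonant mixing, ring crossings and resonances of higher order
have weight or area $O(\Delta^2)$, up to logarithms. To first order
the rings therefore add, and $W_\alpha/\zeta$ is the angular average
of $\nu_d\,\nu_u$. A ring that affects only one of the two quarks
gives no correction, because
\begin{equation}
\int_{-\infty}^\infty[\nu(\lambda)-1]\,d\lambda=0 .\label{sumrule}
\end{equation}
This disposes of the rings of ${\cal Q}_2$, none of which coincides
with a ring of ${\cal Q}_3$.

The rings of ${\cal Q}_3$ behave differently. Both $\bq$ and $-\bq$
belong to the set, and the ring of $d_r$ for $\bq$ is the ring of
$u_r$ for $-\bq$. In fact the upper $2\times2$ block of $H''$ equals
$-\sigma_1H'\sigma_1$, so at $\Delta_2=0$ the singularities of
$\nu_d$ and $\nu_u$ coincide to all orders in $\Delta_3$. They are
separated by the coupling of $u_r$ to $s_b$. At second order this
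coupling lowers the Fermi momentum of $u_r$ by $2\lambda_0$, where
\begin{equation}
\lambda_0=\frac{\Delta^2\,\Sigma}{4\dm},\qquad
\Sigma=\sum_{\bq'\in{\cal Q}_2}\frac1{1-\bq'\cdot\bn/\dm} .
\end{equation}
Split the integral near each singularity at a distance $Y$, with
$|\lambda_0|\ll Y\ll\Delta$. The inner and outer parts are
\[
\frac\Delta2\int_0^Y\!\frac{du}{\sqrt{u(u+|\lambda_0|)}}
\simeq\frac\Delta2\ln\frac{4Y}{|\lambda_0|},\qquad
\int_{\Delta+Y}^\infty\frac{\Delta^2\,d\lambda}{\lambda^2-\Delta^2}
\simeq\frac\Delta2\ln\frac{2\Delta}Y .
\]
Adding the two edges and the gapped region between them gives
\begin{equation}
\int[\nu(\lambda)\nu(\lambda+\lambda_0)-1]\,d\lambda
\simeq\Delta\left[\ln\frac{8\Delta}{|\lambda_0|}-2\right].
\end{equation}
The states accumulated at the edges of the ring outweigh those lost
inside it. (A band edge also enhances the emission of the homogeneous
gapless CFL phase~\cite{bottle}.)

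The green quarks at $-\bn$ are the hole components of $H'$ and $H''$,
and give the same correction. Summing over $N$ equivalent rings and
two of the three colors yields Eq.~(\ref{C}), with
\begin{equation}
\ln C_N=\ln32-2-\oint\frac{d\varphi}{2\pi}\ln|\Sigma| .
\end{equation}
The average follows from Jensen's formula: the mean of
$\ln|a-\beta\cos\varphi|$ is $\ln|(a+\sqrt{a^2-\beta^2})/2|$, with
the branch of larger modulus. For CubeX put $\beta^2=8(\eta^2-1)/9$
and $y_\pm=\frac13+\beta\cos(\varphi\pm\frac\pi3)$. Then
\[
\Sigma=\sum_\pm\frac2{1-y_\pm^2}
=2\,\frac{(\beta\cos\varphi-\frac13)^2+\frac53-\frac32\beta^2}
{(1-y_+^2)(1-y_-^2)},
\]
and the mean of $\ln\Sigma$ is $0.693+0.302+1.144\simeq2.14$. For
2Cube45z put $\upsilon=\sqrt{\eta^2-1}\cos\varphi$, with $\varphi$
measured from the point of the ring nearest to the $z$ axis. Then
\[
\Sigma\simeq\frac{4(\upsilon-0.515)(\upsilon+0.283)
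(0.961+0.593\upsilon-0.185\upsilon^2-0.311\upsilon^3+0.263\upsilon^4)}
{\prod_{\bq'\in{\cal Q}_2}(1-\bq'\cdot\bn/\dm)},
\]
and the mean of $\ln|\Sigma|$ is $1.386-2.304+2.713\simeq1.80$. In
both sums the three terms come from the prefactor, the polynomial in
the numerator and the denominator. They give the values of $C_N$ in
Eq.~(\ref{C}).

For $\zeta=0$ only the side of each ring with $\xi_u>\xi_d$
contributes. Let $\Lambda=\ln(\dm/\Delta)$. By Eq.~(\ref{sums}), a
ring of ${\cal Q}_2$ gives $\Delta^2\Lambda/2q$ to each of $W_b$ and
$W_r$. A ring of ${\cal Q}_3$ gives to each of $W_r$ and $W_g$, with
logarithmic accuracy,
\[
\frac1{2q}\int_{\Delta+|\lambda_0|}^{\dm}
\frac{2\Delta^2\lambda\,d\lambda}{\lambda^2-\Delta^2}
\simeq\frac{3\Delta^2\Lambda}{2q}.
\]
The total is $N(1+1+3+3)\Delta^2\Lambda/2q$, which is
Eq.~(\ref{C0}).

\medskip
These results enter the cooling of an isothermal star through
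\begin{equation}
C_V\,\frac{dT}{dt}=-L_\nu-L_\gamma ,\label{cool}
\end{equation}
where $t$ is now the age, $C_V$ the total heat capacity, and $L_\nu$,
$L_\gamma$ the neutrino and photon luminosities. By (A), a CubeX core
has $L_\nu\geq L_0T^6$ at low temperature, with $L_0>0$. The same
holds for any 2Cube45z shell in which $\Delta/\dm$ exceeds $0.087$
and is a smooth, nonconstant function of the radius. Indeed the
volume integral of Eq.~(\ref{reduce}) then supplies the average
required in (B).

If $C_V\leq\Gamma T$, as for ordinary Fermi surfaces,
Eq.~(\ref{cool}) gives $T\leq(\Gamma/4L_0t)^{1/4}$. A weaker bound
needs no such assumption. The condensate is a bounded perturbation,
so the number of states per unit length with $|\omega|<E$ is
$O(E+\Delta)$, and $C_V$ stays bounded as $T\to0$. Hence
$T=O(t^{-1/5})$. Both laws fall faster than the $t^{-1/6}$ of
modified Urca cooling.

For small gaps, Eq.~(\ref{sumrule}) shows that the heat capacity has
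no correction of first order in $\Delta$. While the quark core
dominates the luminosity, the temperatures of two stars of equal age
are therefore related by
\begin{equation}
\frac{T_{\rm crystal}}{T_{\rm unpaired}}\simeq
1-\frac{N\Delta}{12q}\ln\frac{C_N\,\dm}{\Delta}.
\end{equation}
When the same Fermi liquid correction is used in both phases, the two
cooling curves merge as $\Delta\to0$, and the crystalline star is the
colder one.

A final remark concerns what is still missing. Statements (A) and (B)
establish a luminosity at least of order $T^6$ at the large gaps
predicted in Ref.~\cite{RS}, as was expected in
Refs.~\cite{MRS,Ruggieri}. The constants in the proof are, however,
too crude to be compared with observations, and for 2Cube45z I have
not proved the bound at each individual $\Delta$. Statement (C) gives
actual coefficients, but its remainder has only been estimated by
power counting. Neighboring rings come within a detuning of about
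$0.04\,\dm$ of each other, so it should not be extrapolated to
$\Delta/\dm\approx1/2$. The coefficient there requires a numerical
evaluation of Eq.~(\ref{master}), which involves only one dimensional
equations.

\begin{thebibliography}{99}

\bibitem{review}
M.~G.~Alford, A.~Schmitt, K.~Rajagopal and T.~Sch\"afer,
Rev.\ Mod.\ Phys.\ {\bf 80}, 1455 (2008) [arXiv:0709.4635].

\bibitem{CFL}
M.~G.~Alford, K.~Rajagopal and F.~Wilczek,
Nucl.\ Phys.\ B {\bf 537}, 443 (1999).

\bibitem{LOFF}
A.~I.~Larkin and Yu.~N.~Ovchinnikov, Zh.\ Eksp.\ Teor.\ Fiz.\
{\bf 47}, 1136 (1964); P.~Fulde and R.~A.~Ferrell, Phys.\ Rev.\
{\bf 135}, A550 (1964); M.~G.~Alford, J.~A.~Bowers and K.~Rajagopal,
Phys.\ Rev.\ D {\bf 63}, 074016 (2001).

\bibitem{three}
R.~Casalbuoni, R.~Gatto, N.~Ippolito, G.~Nardulli and M.~Ruggieri,
Phys.\ Lett.\ B {\bf 627}, 89 (2005).

\bibitem{RS}
K.~Rajagopal and R.~Sharma, Phys.\ Rev.\ D {\bf 74}, 094019 (2006)
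[arXiv:hep-ph/0605316].

\bibitem{MRS}
M.~Mannarelli, K.~Rajagopal and R.~Sharma,
Phys.\ Rev.\ D {\bf 76}, 074026 (2007) [arXiv:hep-ph/0702021].

\bibitem{Anglani}
R.~Anglani, G.~Nardulli, M.~Ruggieri and M.~Mannarelli,
Phys.\ Rev.\ D {\bf 74}, 074005 (2006) [arXiv:hep-ph/0607341].

\bibitem{Ruggieri}
M.~Ruggieri, {\em Inhomogeneous color superconductivity and the
cooling of compact stars}, arXiv preprint (April 2007).

\bibitem{RMP}
R.~Anglani {\it et al.}, Rev.\ Mod.\ Phys.\ {\bf 86}, 509 (2014)
[arXiv:1302.4264]; S.~Sarkar and R.~Sharma, arXiv:1701.00010.

\bibitem{Sedrakian}
A.~Sedrakian, Astron.\ Astrophys.\ {\bf 555}, L10 (2013)
[arXiv:1303.5380].

\bibitem{beyond}
R.~Combescot and C.~Mora, Europhys.\ Lett.\ {\bf 68}, 79 (2004);
G.~Cao, L.~He and P.~Zhuang, arXiv:1502.03392.

\bibitem{Iwa}
N.~Iwamoto, Phys.\ Rev.\ Lett.\ {\bf 44}, 1637 (1980);
Ann.\ Phys.\ {\bf 141}, 1 (1982).

\bibitem{Andreev}
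A.~F.~Andreev, Sov.\ Phys.\ JETP {\bf 19}, 1228 (1964).

\bibitem{Tatsumi}
T.~Tatsumi and T.~Muto, arXiv:1403.1927.

\bibitem{JM}
R.~Johnson and J.~Moser, Commun.\ Math.\ Phys.\ {\bf 84}, 403 (1982).
For the oscillation theory of Dirac systems see J.~Weidmann,
{\em Spectral Theory of Ordinary Differential Operators},
Lecture Notes in Mathematics 1258 (Springer, 1987).

\bibitem{Wegner}
F.~Wegner, Z.\ Phys.\ B {\bf 44}, 9 (1981).

\bibitem{bottle}
M.~Alford, P.~Jotwani, C.~Kouvaris, J.~Kundu and K.~Rajagopal,
Phys.\ Rev.\ D {\bf 71}, 114011 (2005) [arXiv:astro-ph/0411560].

\end{thebibliography}
\end{document}
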